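\documentclass[reqno,11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator*{\ord}{ord}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\numberwithin{equation}{section}

\title{The Beilinson--Bloch conjecture over function fields\\ is equivalent to its constant case}
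\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a global field of characteristic $p$ and $M$ a Chow motive over $K$. According to the Beilinson--Bloch conjecture, the homologically trivial cycles on $M$ have rank equal to the order of a zero of an $L$-function. We prove that this holds for all $K$ and $M$ if and only if it holds for the constant motives over two particular fields.

We then show that the case of analytic rank zero is equivalent to the injectivity of Abel--Jacobi maps in every rank. It is also equivalent to the conjunction of two statements over finite fields: the Lefschetz standard conjecture, and the equality of rational and homological equivalence. Neither the Tate conjecture nor the semisimplicity of Frobenius is used in these equivalences.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Chow groups and $L$-functions}
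Fix distinct primes $p$ and $\ell$. Let $K$ be a global field of characteristic $p$, and $M$ a Chow motive over $K$ with rational coefficients. We write $\CH(M)=\Hom(\mathbf 1,M)$, and $\CH(M)_0$ for the kernel of the $\ell$-adic cycle class map $\CH(M)\to H^0(M)$. The \emph{analytic rank} of $M$ is
\[
r(M)=\ord_{s=0}L(H^{-1}(M),s).
\]
The function field form of the conjecture of Beilinson \cite{Bei87} and Bloch \cite{Blo84} is the equality
\begin{equation}\tag*{$BB(M)$}
\dim_\Q \CH(M)_0=r(M).
\end{equation}
For $M=\h(V)(i)$, with $V$ smooth and projective, it reads $\dim_\Q\CH^i(V)_0=\ord_{s=i}L(H^{2i-1}(\ol V,\Q_\ell),s)$. It contains the rank part of the Birch and Swinnerton-Dyer conjecture over $K$.

Building on work of Jannsen \cite[Theorem 12.16]{Jan90}, Broe proved a criterion for the conjecture \cite[Theorem 1.1]{Bro25a}. It asks that a model of $V$ over an affine curve satisfy the Tate conjecture, that its cycle class map be injective after tensoring with $\Q_\ell$, and that the eigenvalue $1$ of Frobenius be semisimple. Broe verified these conditions for powers of CM elliptic curves, and later for some non-isotrivial varieties \cite{Bro25b}.

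A motive over $K$ is \emph{constant} if it is obtained by base change from the constant field of $K$. Such motives have no monodromy and no bad reduction. Our first result says that, taken together, they nevertheless carry the whole conjecture. To state it, consider the following assertions, in which $k$ ranges over all finite fields of characteristic $p$.
\begin{enumerate}
\item[(I)] For every smooth projective $X$ over $k$, the map $\CH^i(X)\to H^{2i}(\ol X,\Q_\ell(i))$ is injective for all $i$. Here Chow groups have coefficients in $\Q$.
\item[(R)] For every Chow motive $P$ over $k$, the dimension of $\CH(P)$ is the multiplicity $\tau(P)$ of $1$ as a root of the characteristic polynomial of Frobenius on $H^0(P)$.
\item[(L)] Every smooth projective $X$ over $k$ satisfies the Lefschetz standard conjecture for $\ell$-adic cohomology.
\end{enumerate}
Let $E$ be a supersingular elliptic curve over $\F_{p^2}$ whose geometric endomorphisms are all defined over $\F_{p^2}$.

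\begin{thm}[Theorem \ref{thmMain}]\label{thmMainIntro}
The following are equivalent:
\begin{enumerate}[(i)]
\item $BB(M)$ holds for every Chow motive $M$ over every global field of characteristic $p$;
\item $BB(M)$ holds for every constant motive $M$ over $\F_{p^2}(x)$ and over $\F_{p^2}(E)$;
\item \textup{(I)} and \textup{(R)} hold.
\end{enumerate}
\end{thm}

\begin{rem}
Assertions (I) and (R) follow from the conjectures of Tate and Beilinson, but I do not know a converse. The map in (I) is only $\Q$-linear, and a $\Q$-subspace of dimension $\tau$ in a $\Q_\ell$-vector space of dimension $\tau$ need not span it. So (iii) does not directly supply any of the three hypotheses of Broe's criterion, even for projective varieties. Nor does it directly make the category of motives semisimple, which is the usual means of passing from projective varieties to open ones.
\end{rem}

\subsection{Analytic rank zero}
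When $r(M)=0$, the conjecture asserts only that certain cycles vanish. We determine the exact strength of this case. In particular, it forces the \emph{existence} of the cycles predicted by the Lefschetz standard conjecture.

\begin{thm}[Theorem \ref{thmZero}]\label{thmZeroIntro}
The following are equivalent, with $M$ ranging over all Chow motives over global fields of characteristic $p$:
\begin{enumerate}[(i)]
\item $BB(M)$ holds whenever $r(M)=0$;
\item the $\ell$-adic Abel--Jacobi map is injective on $\CH(M)_0$ for every $M$;
\item \textup{(I)} and \textup{(L)} hold.
\end{enumerate}
\end{thm}

These conditions imply Murre's conjectures, Kimura's finite-dimensionality conjecture and the Lefschetz standard conjecture over all global fields of characteristic $p$ (Corollary \ref{corMurre}). By \cite[Section 6]{Bro25a}, assertion (I) gives a positive answer in characteristic $p$ to Moonen's question on powers of ordinary CM elliptic curves, so that answer also follows from the case of analytic rank zero.

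Both theorems are equivalences between open statements. I do not prove the Beilinson--Bloch conjecture, or answer Moonen's question, unconditionally. The equivalences also concern all motives at once, since the proof for a given $M$ uses auxiliary varieties.

\subsection{Vertical cycles}
The main difficulty comes from fibers of bad reduction. If a cycle on a model has a cohomology class supported on such a fiber, we need to replace it by a cycle supported there. In \cite{Bro25a} this is achieved by assuming the Tate conjecture and semisimplicity for the fiber. We show that (L) is enough.

\begin{thm}[Theorem \ref{thmProj}]\label{thmProjIntro}
Assume \textup{(L)}. Let $X$ be a smooth projective variety over $k$, and $Y\subset X$ a nonempty finite union of closed fibers of a surjection from $X$ to a smooth projective curve. Then some cycle supported on $X\times Y$ acts on $H^*(\ol X,\Q_\ell)$ as a projector onto the subspace of classes supported on $Y$.
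\end{thm}

The proof has two steps. We first construct an algebraic generalized inverse to cup product with a fiber, as a Laurent coefficient of a family of Lefschetz operators. Writing $Y=\{f=0\}$, we then apply this to the hypersurface $y^2-y=sf$, fibered over the $s$-line. This hypersurface is an elementary substitute for the Fourier transform \cite{Lau87}, which turns punctual sheaves into constant ones.

\begin{rem}
In characteristic zero, results of this kind follow from the semisimplicity of Andr\'e's category of motives \cite{And96}, which rests on Hodge theory; see de Cataldo--Migliorini \cite{dCM15}. Bloch--Gillet--Soul\'e \cite{BGS97} study cycles on semistable fibers under standard conjectures of both Lefschetz and Hodge type. Corti--Hanamura \cite{CH00} obtain a motivic decomposition theorem from the standard conjectures together with those of Murre. Theorem \ref{thmProjIntro} needs neither positivity nor a semistable model. The device of letting an ample class degenerate to a pulled-back class is borrowed from \cite{dCM05}, and Lemma \ref{lemFixed} is a form of Andr\'e's deformation principle \cite{And96,And06}.
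\end{rem}

\subsection*{Structure of the paper}
Section 2 gathers the facts about $\ell$-adic cohomology that we need. Section 3 shows that the constant case implies (I) and (R), and that these imply (L). Section 4 proves Theorem \ref{thmProjIntro}. In Section 5 we attach to each motive over $K$ a motive over a finite field, and deduce Theorem \ref{thmMainIntro}. Section 6 treats analytic rank zero.

\subsection*{Notation and conventions}
The letter $k$ denotes a finite field of characteristic $p$. Varieties are integral. Chow groups have rational coefficients, and correspondences act from the first factor to the second. We write $\mc M(F)$ for the category of Chow motives over a field $F$, with $\h$ contravariant. If $M=(V,\pi,i)$, then $\CH(M)=\pi\CH^i(V)$ and $H^a(M)=\pi H^{a+2i}(\ol V,\Q_\ell(i))$. Blowing up a projective space along $V$ shows that $V$ can always be chosen integral.

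For a $k$-scheme $X$ we abbreviate $H^j(\ol X,\Q_\ell)$ to $H^j(X)$, and likewise with supports. Tate twists are omitted where they play no role. The superscript $(1)$ denotes the generalized eigenspace of Frobenius for the eigenvalue $1$. The \emph{weight $j$ part} of a Frobenius module is the sum of its generalized eigenspaces of weight $j$. Both constructions are exact functors. On a smooth projective scheme we put $\langle v,w\rangle=\int v\cup w$. An operator on cohomology is \emph{algebraic} if a cycle with rational coefficients, defined over $k$, induces it.

\section{Cohomological preliminaries}

\subsection{Weights}
Let $X$ be smooth and projective over $k$. We use two consequences of Deligne's work.

First, by Katz--Messing \cite{KM74}, the K\"unneth projectors of $X$ are rational polynomials in Frobenius, and an algebraic operator of degree zero has a rational characteristic polynomial on each $H^j(X)$.

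Second, by \cite[3.3]{Del80}, the group $H^j(T)$ has weights $\ge j$ for smooth $T$, and $H^j_Y(X)$ has weights $\ge j$ for closed $Y\subset X$. Therefore
\begin{equation}\label{eqWeight}
H^j(X)\to H^j(X-Y)\quad\text{has image the weight $j$ part.}
\end{equation}

\subsection{Lefschetz operators}\label{ssecLef}
Let $X$ have pure dimension $n$, and let $\End_d$ be the space of operators of degree $d$ on $H^*(X)$. Call $u\in\End_2$ \emph{Lefschetz} if $u^{n-j}:H^j(X)\to H^{2n-j}(X)$ is bijective for all $j\le n$. There is then a unique $\Lambda(u)\in\End_{-2}$ such that $[u,\Lambda(u)]$ acts on $H^j(X)$ by $j-n$. By the representation theory of $\mathfrak{sl}_2$, the map $\ad(u)^2:\End_{-2}\to\End_2$ is bijective, as is $\ad(\Lambda(u))^2$ in the other direction, and
\begin{equation}\label{eqLambda}
\Lambda(u)=-2\,(\ad(u)^2)^{-1}(u).
\end{equation}
In particular, $\Lambda(u)$ is a regular function on the open set of Lefschetz operators.

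Every ample class $\lambda$ is Lefschetz \cite[4.1.1]{Del80}. The Lefschetz standard conjecture for $X$ says that $\Lambda(\lambda)$ is algebraic. It is independent of $\lambda$, and equivalent to the algebraicity of the inverses of all the maps $\lambda^{n-j}:H^j(X)\to H^{2n-j}(X)$ \cite[Section 4]{Kle94}. Averaging over Galois conjugates shows that it may be checked after a finite extension of $k$.

\subsection{Fibrations over a curve}

\begin{lem}\label{lemFib}
Let $X$ be a smooth projective variety over $k$, and $f:X\to C$ a morphism to a smooth, projective, geometrically integral curve. Let $\phi$ be cup product with the pullback of an ample class on $C$.
\begin{enumerate}[(i)]
\item The kernel of $\phi$ consists of the classes vanishing on the geometric generic fiber.
\item Let $Y$ be the preimage of a finite closed subset $S\subset C$, and let $N$ be the kernel of $H^*(X)\to H^*(X-Y)$. Then $N\cap N^\perp\subseteq\im\phi$.
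\item There is a decomposition $H^*(X)=H_{-1}\oplus H_0\oplus H_1$ into graded subspaces such that $\phi$ maps $H_{-1}$ isomorphically onto $H_1$ and kills $H_0\oplus H_1$. An ample class on $X$ acts as $\lambda_0+\lambda_1+\lambda_2$, with $\lambda_cH_a\subseteq H_{a+c}$. The operator $\lambda_0+\phi$ is Lefschetz, and $\phi\,\Lambda(\lambda_0+\phi)\,\phi=\phi$.
\end{enumerate}
\end{lem}

\begin{proof}
By the decomposition theorem \cite[5.3.8, 5.4.5]{BBD82}, the complex $Rf_*\Q_\ell$ on $\ol C$ is a direct sum of shifts of punctual sheaves and of sheaves $j_*\mc F$, with $\mc F$ irreducible and lisse on a dense open subscheme. Fix such a decomposition; $\phi$ respects it. If $\mc F$ is nonconstant, then $j_*\mc F$ has cohomology only in degree $1$. If $\mc F$ is constant, then $\phi:H^0(\ol C,j_*\mc F)\to H^2(\ol C,j_*\mc F)$ is bijective. This gives (i).

By duality, $N^\perp$ is the kernel of $H^*(X)\to H^*(Y)$. So both $N$ and $N^\perp$ respect the decomposition. A punctual summand contributes nothing to their intersection. For $j_*\mc F$, cohomology with supports in $S$ is concentrated in degree $2$, so its contribution to $N$ lies in $\im\phi$. This gives (ii).

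For (iii), let $\mc P^b$ be the $b$-th perverse cohomology sheaf of $Rf_*\Q_\ell[n]$, where $n=\dim X$. The decomposition places $H^a(\ol C,\mc P^b)$ in $H^{n+a+b}(X)$. Put $H_a=\bigoplus_bH^a(\ol C,\mc P^b)$. The claim about $\phi$ was seen above. Negative Ext groups between perverse sheaves vanish, so an ample class does not lower $a$. Its component $\lambda_0$ is induced by maps $\mc P^b\to\mc P^{b+2}$, and hence commutes with $\phi$.

By the relative hard Lefschetz theorem \cite[5.4.10]{BBD82}, the operator $\lambda_0$ and the grading by $b$ extend to an $\mathfrak{sl}_2$-triple, whose lowering operator $\Lambda'$ preserves each $H_a$. Likewise $\phi$ and the grading by $a$ extend to a triple, whose lowering operator $\Lambda''$ is $\phi^{-1}$ on $H_1$ and zero on $H_{-1}\oplus H_0$. The two triples commute. Thus $\lambda_0+\phi$ is Lefschetz, with lowering operator $\Lambda'+\Lambda''$. Finally, $\phi\Lambda'\phi=0$ and $\phi\Lambda''\phi=\phi$.
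\end{proof}

\subsection{The analytic rank}\label{ssecRank}
Let $K$ be the function field of a smooth, projective, geometrically integral curve $C$ over $k$, and let $M=(V,\pi,i)\in\mc M(K)$. Over a small enough dense affine open $U\subset C$, we may extend $V$ to a smooth projective $\mc V\to U$, and $\pi$ to an idempotent relative correspondence. Put
\[
\CH_U(M)=\pi\CH^i(\mc V),\qquad H_U(M)=\pi H^{2i}(\mc V)(i)^{(1)}.
\]
Then $\CH(M)$ is the colimit of the groups $\CH_U(M)$, along surjective maps. The representation $H^a(M)$ defines a lisse sheaf $\mc H^a$ on $U$, pure of weight $a$. Since $U$ is an affine curve, the Leray spectral sequence reduces to
\begin{equation}\label{eqLeray}
0\to H^1(\ol U,\mc H^{-1})^{(1)}\to H_U(M)\to H^0(\ol U,\mc H^0)^{(1)}\to0.
\end{equation}
For varieties, the next lemma is contained in \cite[Section 4]{Bro25a}.

\begin{lem}\label{lemRank}
The terms of \eqref{eqLeray} do not change when $U$ shrinks, and the left term has dimension $r(M)$.
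\end{lem}

\begin{proof}
The right term is clearly unchanged. On $H^1(\ol U,\mc H^{-1})$, restriction to a smaller open is injective, with cokernel of weight $1$. This proves the first claim.

The $L$-function is a rational function of $T=|k|^{-s}$ over $\Q_\ell$, and $r(M)$ means its order at $T=1$. The inertia invariants of $\mc H^{-1}$ at the points of $C-U$ have weights $\le-1$ \cite[1.8.1]{Del80}, so the Euler factors there do not affect this order. Also $H^0_c(\ol U,\mc H^{-1})=0$, and $H^2_c(\ol U,\mc H^{-1})$ has weight $1$. By the trace formula, $r(M)=\dim H^1_c(\ol U,\mc H^{-1})^{(1)}$. The kernel of $H^1_c\to H^1$ is a quotient of the sum of the inertia invariants, so it has weights $\le-1$. Dually, the cokernel has weights $\ge1$.
\end{proof}

The cycle class thus defines a map $\CH(M)_0\to H^1(\ol U,\mc H^{-1})^{(1)}$, which we call the Abel--Jacobi map. It has the same kernel as the usual map to the continuous Galois cohomology $H^1(K,H^{-1}(M))$. Indeed, $H^1(U,\mc H^{-1})$ injects into that group by inflation, and into $H^1(\ol U,\mc H^{-1})$ because $H^0(\ol U,\mc H^{-1})$ has weight $-1$.

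\section{Conjectures over finite fields}

Assertion (I) says that the realization functor on $\mc M(k)$ is faithful. We will use the following consequences without comment. A correspondence which is idempotent on cohomology is idempotent, and a motive with zero cohomology is zero. A split monomorphism or split epimorphism which is bijective on cohomology is therefore an isomorphism. Rational polynomials in Frobenius define the summands $\h^j(X)$. For an algebraic number $\beta$ and $P\in\mc M(k)$, they also define a summand $P_\beta$, functorial in $P$, whose cohomology is the sum of the generalized eigenspaces for the conjugates of $\beta$ over $\Q$.

\begin{prop}\label{propConstant}
If $BB(M)$ holds for the constant motives over $\F_{p^2}(x)$, all of which have analytic rank zero, then \textup{(I)} holds. If it also holds for the constant motives over $\F_{p^2}(E)$, then \textup{(R)} holds.
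\end{prop}

\begin{proof}
Let $k=\F_{p^2}$ and $P\in\mc M(k)$. For $K=k(x)$ we have $\CH(P_K)=\CH(P)$, and $r(P_K)=0$ by Lemma \ref{lemRank} with $U=\A^1$. This gives (I) over $k$. A smooth projective scheme $X$ over any finite field of characteristic $p$ is smooth and projective over $\F_p$, and $\CH^i(X)$ injects into $\CH^i(X\otimes_{\F_p}k)$. So (I) holds in general.

Now take $K=k(E)$. The group $\CH(P_K)$ is the quotient of $\CH(P\otimes\h(E))$ by the cycles lying over closed points of $E$. The components of these cycles in $P\otimes\h^0(E)$ and $P\otimes\h^1(E)$ are homologically trivial, hence zero, and the cycles over the origin fill $\CH(P\otimes\h^2(E))$. Consequently
\[
\CH(P_K)=\CH(P)\oplus\CH(P\otimes\h^1(E)),
\]
and $\CH(P_K)_0$ is the second summand. Lemma \ref{lemRank} with $U=E-\{0\}$ gives $r(P_K)=\tau(P\otimes\h^1(E))$.

The algebra $\End(E)\otimes\Q$ has dimension four and a nondegenerate trace form. So $\mathbf 1^{\oplus4}$ is a summand of $\h^1(E)\otimes\h^1(E)(1)$, and its complement has zero cohomology. Taking $P=Q\otimes\h^1(E)(1)$, we obtain $4\dim\CH(Q)=4\tau(Q)$ for every $Q\in\mc M(k)$.

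Finally, let $Q$ be a motive over any finite field of characteristic $p$. Neither $\CH(Q)$ nor $\tau(Q)$ changes if we regard $Q$ as a motive over $\F_p$, or if we then replace it by its summand $Q_1$. Frobenius is now unipotent, so base change to $\F_{p^2}$ preserves $\tau(Q)$. It preserves $\CH(Q)$ too: by (I), Frobenius acts unipotently on $\CH(Q_{\F_{p^2}})$, and since it has finite order there, it acts trivially. This proves (R).
\end{proof}

\begin{prop}\label{propRL}
Assertions \textup{(I)} and \textup{(R)} imply \textup{(L)}.
\end{prop}

\begin{proof}
Let $\lambda$ be an ample class on $X$, of pure dimension $n$. For $j\le n$, consider
\[
u=\lambda^{n-j}:P=\h^j(X)\longrightarrow P'=\h^{2n-j}(X)(n-j).
\]
Let $d=\dim H^j(X)$, which we may suppose positive. Write $\wedge^aP$ for the summand of $P^{\otimes a}$ that realizes the ordinary exterior power of $H^j(X)$, and similarly for $P'$. As $u$ is bijective on cohomology, $\tau(\wedge^dP\otimes(\wedge^dP')^\vee)=1$. By (R) there is a nonzero morphism $v:\wedge^dP'\to\wedge^dP$, and by (I) it is nonzero on cohomology. Form the composite
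\[
w:P'\longrightarrow\wedge^dP'\otimes(\wedge^{d-1}P')^\vee
\xrightarrow{\ v\otimes(\wedge^{d-1}u)^\vee\ }
\wedge^dP\otimes(\wedge^{d-1}P)^\vee\longrightarrow P,
\]
whose outer arrows come from exterior product and contraction. By Cramer's rule, $w$ realizes $cu^{-1}$ for some $c\in\Q_\ell^\times$. The trace $cd$ of $wu$ is rational, so $c\in\Q^\times$. Thus $u^{-1}$ is algebraic.
\end{proof}

\section{Vertical cycles}

In this section we assume (L), but not (I).

\subsection{Inverting the class of a fiber}

\begin{prop}\label{propMu}
In the situation of Lemma \ref{lemFib}, there is an algebraic operator $\mu$ of degree $-2$ on $H^*(X)$ with $\phi\mu\phi=\phi$.
\end{prop}

\begin{proof}
Choose an ample class $\lambda$, and put $\Lambda_t=\Lambda(\lambda+t\phi)$. By \eqref{eqLambda}, this is a rational function of $t$. It is algebraic at every integer $t\ge0$, since $\lambda+t\phi$ is then ample.

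We claim that its Laurent coefficients at $t=\infty$ are algebraic. Consider the endomorphism
\[
\Theta_t=\ad(\Lambda_0)^2\ad(\lambda+t\phi)^2
\]
of $\End_{-2}=H^{2n-2}(X\times X)$, where $n=\dim X$. It is polynomial in $t$. For integers $t\ge0$ it is invertible and induced by an algebraic correspondence on $X\times X$, so its determinant $\delta(t)$ is a nonzero rational number. Hence $\delta$ is a nonzero element of $\Q[t]$. By \eqref{eqLambda},
\[
\Lambda_t=-2\,\Theta_t^{-1}\ad(\Lambda_0)^2(\lambda+t\phi),
\]
so $\delta(t)\Lambda_t$ is a polynomial in $t$. Its values at nonnegative integers are algebraic, and by interpolation so are its coefficients. Dividing by $\delta(t)$ proves the claim.

Let $\mu$ be the coefficient of $t^{-1}$. To compute $\phi\mu\phi$, put $t=\epsilon^{-2}$, and let $\sigma$ act on the subspace $H_a$ of Lemma \ref{lemFib}(iii) by $\epsilon^a$. Then
\[
\sigma(\lambda+t\phi)\sigma^{-1}=\lambda_0+\phi+\epsilon\lambda_1+\epsilon^2\lambda_2.
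\]
Since $\Lambda$ is regular at $\lambda_0+\phi$, we get $\sigma\Lambda_t\sigma^{-1}=\Lambda(\lambda_0+\phi)+O(\epsilon)$. Moreover $\sigma\phi=\epsilon\phi=\phi\sigma^{-1}$. Therefore
\[
\phi\Lambda_t\phi=\epsilon^2\,\phi\,(\sigma\Lambda_t\sigma^{-1})\,\phi=\epsilon^2\phi+O(\epsilon^3).
\]
Comparing coefficients of $\epsilon^2$ gives $\phi\mu\phi=\phi$.
\end{proof}

\subsection{The projector}

\begin{thm}\label{thmProj}
Let $X$ be a smooth projective variety of dimension $n$ over $k$, with a surjection to a smooth projective curve $C$. Let $Y$ be the preimage of a nonempty finite closed subset of $C$, and let $N$ be the kernel of $H^*(X)\to H^*(X-Y)$. There is a class $e\in\CH^n(X\times X)$, supported on $X\times Y$, which acts on $H^*(X)$ as a projector onto $N$.
\end{thm}

\begin{proof}
Composing with a suitable map $C\to\PP^1$, we may suppose that $Y=f^{-1}(0)$ as a set, for a surjection $f:X\to\PP^1$. A correspondence supported on $X\times Y$ has image in $N$, so we need only find one that is the identity on $N$.

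\emph{Step 1: an auxiliary fibration.}
Let $X^\circ=f^{-1}(\A^1)$ and
\[
Z=\{(x,y,s)\in X^\circ\times\A^2: y^2-y=sf(x)\}.
\]
The open subset $f\ne0$ of $Z$ is $(X^\circ-Y)\times\A^1$, with coordinate $y$. Along $sf=0$ we have $y\in\{0,1\}$, and there $(x,s):Z\to X^\circ\times\A^1$ is \'etale. So $Z$ is a smooth variety of dimension $n+1$. For $c\in\{0,1\}$, put
\[
i_c:X^\circ\to Z,\quad x\mapsto(x,c,0),\qquad\qquad T_c=Y\times\{c\}\times\A^1.
\]
The divisor of $s$ is the disjoint sum $i_0(X^\circ)+i_1(X^\circ)$, and the preimage of $Y$ in $Z$ is $T_0\sqcup T_1$.

Choose a projective compactification $Z'$ of $Z$ on which $s$ extends to a morphism to $\PP^1$. By \cite[Theorem 4.1]{dJ96} there is an alteration $\varpi:W\to Z'$, of degree $m$ say, with $W$ smooth and projective over $k$. Put $W^\circ=\varpi^{-1}(Z)$ and $g=s\varpi:W\to\PP^1$. Let $\phi$ be the class of $g^*(0)$, and let $\mu$ be the operator on $H^*(W)$ given by Proposition \ref{propMu}. Define
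\[
\rho_c:H^j(W)\to H^j(X^\circ),\qquad \rho_c(w)=i_c^*\varpi_*(w|_{W^\circ}).
\]
The map $\rho_0$ is induced by a cycle on $W\times X^\circ$. Extend that cycle to $W\times X$, and let $\iota:H^j(X)\to H^{j+2}(W)$ be its transpose.

\emph{Step 2: classes attached to elements of $N$.}
Let $v\in N$ have degree $j$. Since $v$ has weight $j$, it lifts to a class $\gamma\in H^j_Y(X)$ of weight $j$. The pullback of $\gamma$ to $Z$ has components $\gamma_c\in H^j_{T_c}(Z)$. The set $\varpi^{-1}(T_c)$ is proper over $\A^1$, so it is closed in $g^{-1}(\A^1)$. By excision, $\varpi^*\gamma_c$ defines a class of weight $j$ in $H^j(g^{-1}(\A^1))$. By \eqref{eqWeight} this extends to a class $\tilde\gamma_c\in H^j(W)$. By construction,
\begin{equation}\label{eqSheets}
\rho_0(\tilde\gamma_0)=m\,v|_{X^\circ},\qquad\rho_1(\tilde\gamma_0)=0.
\end{equation}

The class $\phi$ is supported on $g^{-1}(0)$. Hence $\phi\tilde\gamma_c$ comes from a class supported on the proper subset $\varpi^{-1}(i_c(Y))$ of $W^\circ$, namely $\varpi^*([\divi s]\cup\gamma_c)=\varpi^*i_{c*}\gamma$. The projection formula gives
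\begin{equation}\label{eqPair}
\langle\phi\tilde\gamma_c,w\rangle=\int_{X^\circ}\gamma\cup\rho_c(w)\qquad\text{for all }w\in H^*(W).
\end{equation}
The integral makes sense because $\gamma$ has proper support in $X^\circ$. For $c=0$ the right side equals $\langle\iota v,w\rangle$, so $\iota v=\phi\tilde\gamma_0$. As $\phi\mu\phi=\phi$, we conclude that
\begin{equation}\label{eqKey}
\phi\mu\iota v=\phi\tilde\gamma_0.
\end{equation}

\emph{Step 3: a correspondence supported on $X\times Y$.}
Take a cycle on $X\times W$ inducing $\mu\iota$. Restrict it to $X\times W^\circ$ and push it forward, obtaining $\alpha\in\CH^n(X\times Z)$. The class $\alpha_c=(1\times i_c)^*\alpha$ on $X\times X^\circ$ induces $\rho_c\mu\iota$. Over $X^\circ-Y$, the maps $i_0$ and $i_1$ are two sections of a trivial $\A^1$-bundle. By homotopy invariance, $\alpha_0$ and $\alpha_1$ agree on $X\times(X^\circ-Y)$. By the localization sequence, there is a cycle $e_1$ on $X\times X$, supported on $X\times Y$, with
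\[
m\,e_1|_{X\times X^\circ}=\alpha_0-\alpha_1.
\]

Let $v,v'\in N$ be homogeneous, with lifts $\gamma,\gamma'$ as in Step 2. Applying \eqref{eqPair} for $\gamma'$, then \eqref{eqKey}, then \eqref{eqPair} again, and finally \eqref{eqSheets}, we find
\begin{align*}
m\langle v',e_1v\rangle
&=\langle\phi(\tilde\gamma'_0-\tilde\gamma'_1),\mu\iota v\rangle
=\langle\phi(\tilde\gamma'_0-\tilde\gamma'_1),\tilde\gamma_0\rangle\\
&=\int_{X^\circ}\gamma'\cup\big(\rho_0(\tilde\gamma_0)-\rho_1(\tilde\gamma_0)\big)
=m\langle v',v\rangle.
\end{align*}
Thus $(1-e_1)N\subseteq N\cap N^\perp$.

\emph{Step 4: the correction.}
Let $\phi_X$ be the class of $f^*(0)$ on $X$, and $\mu_X$ the corresponding operator from Proposition \ref{propMu}. The correspondence $e_2=\phi_X\mu_X$ is supported on $X\times Y$ and is the identity on $\im\phi_X$. This space contains $N\cap N^\perp$, by Lemma \ref{lemFib}(ii). So $e=e_1+e_2(1-e_1)$ is supported on $X\times Y$ and is the identity on $N$.
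\end{proof}

\section{Reduction to constant motives}

We keep the notation of Subsection \ref{ssecRank}.

\begin{thm}\label{thmTransfer}
Assume \textup{(I)} and \textup{(L)}, and let $M\in\mc M(K)$.
\begin{enumerate}[(i)]
\item The map $\CH_U(M)\to H_U(M)$ is injective, and $\CH_U(M)\to\CH(M)$ is bijective. In particular, the Abel--Jacobi map is injective on $\CH(M)_0$.
\item There is a motive $P\in\mc M(k)$ with $\CH(P)\cong\CH(M)_0$ and $\tau(P)=r(M)$.
\end{enumerate}
\end{thm}

\begin{proof}
Extend $\mc V$ to a projective variety over $C$, and choose an alteration of it by a smooth projective variety $X$ over $k$. We obtain $f:X\to C$ and a proper map $\varpi:X_U\to\mc V$, with $\varpi_*\varpi^*$ equal to multiplication by some $m>0$. The operator
\[
\pi'=m^{-1}\varpi^*\pi\varpi_*
\]
is idempotent on the Chow groups and on the cohomology of $X_U$, and $\varpi^*$ identifies the image of $\pi$ with that of $\pi'$.

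Apply $\pi'$, in the second variable, to the diagonal in $X\times X_U$. Extending the result to $X\times X$ gives a correspondence $\tilde\pi$ such that
\begin{equation}\label{eqPi}
(\tilde\pi y)|_{X_U}=\pi'(y|_{X_U})
\end{equation}
for every cycle or cohomology class $y$ on $X$.

Let $N\subseteq G\subseteq H^*(X)$ be the kernels of restriction to $X_U$ and to the geometric generic fiber of $f$, respectively. By \eqref{eqPi}, the correspondence $\tilde\pi$ preserves $N$. It also preserves $G$, because $\pi'$ comes from an endomorphism of $Rf_*\Q_\ell$ over $U$. Let $e$ be the projector onto $N$ from Theorem \ref{thmProj}, for $Y=X-X_U$, and put
\[
\theta=(1-e)\tilde\pi.
\]
Since $e$ is supported on $X\times Y$, formula \eqref{eqPi} holds with $\theta$ in place of $\tilde\pi$. On cohomology, $\theta$ kills $N$, preserves $G$, and takes values in $\ker e$. Restriction to $X_U$ is injective on $\ker e$, and $\pi'$ is idempotent. Hence $\theta$ is idempotent, and restriction to $X_U$ is injective on $\im\theta$.

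Let $z\in\CH_U(M)$, and extend $\varpi^*z$ to a cycle $y$ on $X$. Then $\theta y$ also extends $\varpi^*z$. If the class of $z$ in $H_U(M)$ vanishes, then so does the class of $\theta y$. By (I) we get $\theta y=0$, and so $z=0$. This proves the first claim of (i). It applies to every smaller open as well, so by Lemma \ref{lemRank} the surjective transition maps between the groups $\CH_U(M)$ are injective. The rest of (i) follows.

For (ii), apply Proposition \ref{propMu} to $f$. By Lemma \ref{lemFib}(i), the operator $1-\mu\phi$ is a projector onto $G$. So
\[
\vartheta=\theta(1-\mu\phi)
\]
takes values in $G\cap\im\theta$, and is the identity there. By (I) it defines a motive $P=(X,\vartheta,i)$.

By \eqref{eqWeight}, restriction identifies $\theta H^{2i}(X)(i)^{(1)}$ with $\varpi^*H_U(M)$. The map $\varpi^*$ is injective on the cohomology of the geometric generic fiber. So the classes lying in $G$ correspond to the left term of \eqref{eqLeray}, and $\tau(P)=r(M)$ by Lemma \ref{lemRank}.

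In the same way, restriction maps $\CH(P)$ into $\varpi^*\CH(M)_0$, and this map is injective by (I). To see that it is surjective, take $z\in\CH(M)_0$ and $y$ as above. The class of $\theta y$ lies in $G\cap\im\theta$, so $\vartheta\theta y=\theta y$ by (I). Thus $\theta y$ belongs to $\CH(P)$, and it restricts to $\varpi^*z$.
\end{proof}

\begin{thm}\label{thmMain}
The three conditions of Theorem \ref{thmMainIntro} are equivalent.
\end{thm}

\begin{proof}
Condition (ii) is a special case of (i), and it implies (iii) by Proposition \ref{propConstant}. Assume (iii). Then (L) holds by Proposition \ref{propRL}. For $M\in\mc M(K)$, the motive $P$ of Theorem \ref{thmTransfer} gives
\[
\dim_\Q\CH(M)_0=\dim_\Q\CH(P)=\tau(P)=r(M).\qedhere
\]
\end{proof}

\section{Analytic rank zero}

\subsection{Extending cycles from a fiber}
We now run the construction of Section 4 in reverse, so that the vanishing of a Chow group over $k(s)$ produces cycles over $k$. In this subsection we assume $BB(M)$ for all $M$ with $r(M)=0$. By Proposition \ref{propConstant}, assertion (I) then holds.

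\begin{lem}\label{lemExtend}
Let $X$ be a smooth projective variety over $k$, and $f:X\to\PP^1$ a surjection with smooth fibers over $0$ and $\infty$. Put $Y=f^{-1}(0)$, and let $Q\in\mc M(k)$. If the restriction map
\[
H^0(Q\otimes\h(X))^{(1)}\to H^0(Q\otimes\h(Y))^{(1)}
\]
is surjective, then so is $\CH(Q\otimes\h(X))\to\CH(Q\otimes\h(Y))$.
\end{lem}

\begin{proof}
Write $Q=(X',\pi,i)$. For a smooth $k$-scheme $T$, put
\[
A^a(T)=\pi\CH^{i+a}(X'\times T),\qquad B^a(T)=\pi H^{2i+2a}(X'\times T)(i+a)^{(1)}.
\]
Let $X^\circ=f^{-1}(\A^1)$, and let $Z\subset X^\circ\times\A^2$ be given by $y^p-y=sf(x)$. The group $\F_p$ acts on $Z$ by translating $y$. For a module over $\Q[\F_p]$, a superscript $-$ will denote the kernel of averaging. Let $R=\Q[\F_p]^-$.

The divisor $f=0$ in $Z$ is $Y\times\F_p\times\A^1$. Its complement is $(X^\circ-Y)\times\A^1$, and by homotopy invariance $\F_p$ acts trivially on the Chow groups and cohomology of this complement. So of the two Gysin maps
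\begin{equation}\label{eqGysin}
A^0(Y)\otimes R\to A^1(Z)^-,\qquad B^0(Y)\otimes R\to B^1(Z)^-,
\end{equation}
the first is surjective and the second bijective. By (I), the first is bijective too, and $A^1(Z)^-$ injects into $B^1(Z)^-$.

Consider the fibers $Z_u$ of $s:Z\to\A^1$. We have $Z_0=X^\circ\times\F_p$. For $c\in\F_p$, the divisor of $y-c$ is the sum of the $c$-th component of $Z_0$ and $Y\times\{c\}\times\A^1$. Under \eqref{eqGysin}, the Gysin map from $Z_0$ is therefore the negative of restriction from $X^\circ$ to $Y$, tensored with $R$. This holds for both $A$ and $B$.

Put $Z^*=Z-Z_0$. The map $B^1(Z)\to B^1(Z^*)$ is surjective by weights, so our hypothesis gives $B^1(Z^*)^-=0$. Let $\mc V\to U=\Gm$ be the family obtained by pulling back $f$ along the maps $\PP^1\to\PP^1$, $y\mapsto(y^p-y)/s$. These maps are \'etale over $\A^1$, and $f$ is smooth over $\infty$, so $\mc V\to U$ is smooth and projective. The complement of $Z^*$ in $\mc V$ is a smooth divisor fixed pointwise by $\F_p$. Hence $\mc V$ and $Z^*$ have the same groups $A^1(\cdot)^-$ and $B^1(\cdot)^-$.

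For $K=k(s)$, the motive $M=Q_K\otimes\h(\mc V_K)^-(1)$ thus has $H_U(M)=0$. By Lemma \ref{lemRank}, we have $r(M)=0$ and $\CH(M)=\CH(M)_0$. Our standing assumption gives $\CH(M)=0$. By localization, $A^1(Z)^-$ is spanned by classes coming from the closed fibers $Z_u$.

The fibers with $u\ne0$ contribute nothing. Indeed, $\mc K=(Rs_*\Q_\ell)^-$ has lisse cohomology sheaves on $\Gm$, so $H^a_u(\ol{\A}{}^1,\mc K)=H^a_u(\ol{\A}{}^1,\tau_{\le a-2}\mc K)$. By Artin vanishing, $H^a(\ol{\A}{}^1,\tau_{\le a-2}\mc K)=0$. So the Gysin map $H^{a-2}(Z_u)^-\to H^a(Z)^-$ is zero for all $a$. Since $A^1(Z)^-$ injects into cohomology, the classes coming from $Z_u$ vanish.

Therefore $A^1(Z)^-$ comes from $Z_0$, which means that $A^0(X^\circ)\to A^0(Y)$ is surjective. So is $A^0(X)\to A^0(X^\circ)$, and the lemma follows.
\end{proof}

We also need a consequence of Deligne's greatest common divisor theorem \cite[4.5.1]{Del80}. Let $X$ be smooth, projective and geometrically connected, of dimension $n\ge2$. After a finite extension of $k$, there is a Lefschetz pencil $(Y_u)$ on $X$ with the following property. For every nonzero algebraic number $\beta$, there is a smooth member $Y_u$, defined over an extension of $k$ of some degree $d$, such that $\beta^d$ is not a Frobenius eigenvalue on $H^{n-1}(Y_u)/H^{n-1}(X)$. The characteristic polynomial on this quotient is rational, so no conjugate of $\beta^d$ is an eigenvalue either.

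\begin{prop}\label{propZeroL}
If $BB(M)$ holds whenever $r(M)=0$, then \textup{(L)} holds.
\end{prop}

\begin{proof}
We use induction on $n=\dim X$, the case $n\le1$ being clear. After extending $k$, we may suppose that $X$ is geometrically connected and carries a pencil as above, with at least two smooth members over $k$. Let $\lambda$ be the class of a member and $D$ the base locus. The blowup $\tilde X$ of $X$ along $D$ maps to $\PP^1$. We show by a second induction, on $j\le n-1$, that
\[
u_j=\lambda^{n-j}:\h^j(X)\to\h^{2n-j}(X)(n-j)
\]
is an isomorphism.

It is enough to treat the summand $\h^j(X)_\beta$ for each Frobenius eigenvalue $\beta$. For this we may extend $k$ further, replacing $\beta$ by its corresponding power. So we may suppose that some smooth member $Y$ over $k$ makes $\h^j(X)_\beta\to\h^j(Y)_\beta$ bijective on cohomology. For $j<n-1$ this is the weak Lefschetz theorem, and for $j=n-1$ it is the property of the pencil. Apply Lemma \ref{lemExtend} to $\tilde X$ and $Q=(\h^j(Y)_\beta)^\vee$. It shows that the inclusion $\h^j(Y)_\beta\to\h^j(Y)$ factors through the restriction map
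\[
\h^j(\tilde X)=\h^j(X)\oplus\h^{j-2}(D)(-1)\longrightarrow\h^j(Y).
\]

On the second summand, this map is the Gysin map, up to sign. That summand is zero if $j<2$. If $j\ge2$, the isomorphism $u_{j-2}$ factors through the restriction $\h^{j-2}(X)\to\h^{j-2}(D)$. This restriction is then a split monomorphism, bijective on cohomology by weak Lefschetz, and hence an isomorphism. Its composite with the Gysin map is multiplication by $\lambda$ followed by restriction to $Y$. So the inclusion of $\h^j(Y)_\beta$ already factors through $\h^j(X)$. It follows that $\h^j(X)_\beta\to\h^j(Y)_\beta$ is a split epimorphism, and hence an isomorphism.

The number $|k|^j/\beta$ is a conjugate of $\beta$. Taking duals, we see that the Gysin map
\[
\h^{2n-2-j}(Y)(n-1-j)\to\h^{2n-j}(X)(n-j)
\]
is an isomorphism on the summands belonging to $\beta$. Now $u_j$ is the composite of restriction to $Y$, the operator $\lambda^{n-1-j}$ on $Y$, and this Gysin map. The middle map is an isomorphism by the induction on $n$. So $u_j$ is an isomorphism on $\h^j(X)_\beta$.
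\end{proof}

\subsection{The equivalence and its consequences}

\begin{thm}\label{thmZero}
The three conditions of Theorem \ref{thmZeroIntro} are equivalent.
\end{thm}

\begin{proof}
Condition (i) implies (iii) by Propositions \ref{propConstant} and \ref{propZeroL}, and (iii) implies (ii) by Theorem \ref{thmTransfer}. If $r(M)=0$, the target of the Abel--Jacobi map vanishes by Lemma \ref{lemRank}, so (ii) implies (i).
\end{proof}

\begin{lem}\label{lemFixed}
Assume \textup{(L)}. Let $\mc V\to U$ be smooth and projective, and $u\in U(k)$. There is an algebraic operator $\xi:H^*(\mc V_u)\to H^*(\mc V)$ such that $\xi(v)|_{\mc V_u}=v$ for every class $v$ invariant under geometric monodromy.
\end{lem}

\begin{proof}
We may suppose that $\mc V$ is integral. Choose $X$, $\varpi$ and $m$ as in the proof of Theorem \ref{thmTransfer}. Let $\phi$ be the class of the fiber of $X$ over $u$, with $\mu$ as in Proposition \ref{propMu}. Define $\rho:H^*(X)\to H^*(\mc V_u)$ by $\rho(w)=\varpi_*(w|_{X_U})|_{\mc V_u}$, and let $\iota$ be its transpose.

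An invariant class $v$ of degree $j$ lifts to a class of weight $j$ on $\mc V$. By \eqref{eqWeight}, the pullback of this lift extends to a class $\tilde v$ on $X$. Then $\rho\tilde v=mv$, and $\iota v=\phi\tilde v$ by the projection formula. If $v'$ is also invariant, then
\[
\langle v',\rho\mu\iota v\rangle=\langle\phi\tilde v',\mu\phi\tilde v\rangle=\langle\phi\tilde v',\tilde v\rangle=m\langle v',v\rangle.
\]
The image of $\rho$ consists of invariant classes. The pairing is nondegenerate on these, because geometric monodromy is semisimple \cite[3.4.1]{Del80}. Hence $\rho\mu\iota v=mv$, and we can take $\xi(v)=m^{-1}\varpi_*((\mu\iota v)|_{X_U})$.
\end{proof}

\begin{cor}\label{corMurre}
Suppose that $BB(M)$ holds whenever $r(M)=0$. Let $V$ be a smooth projective variety over a global field $K$ of characteristic $p$.
\begin{enumerate}[(i)]
\item The Lefschetz standard conjecture holds for $V$.
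\item The motive $\h(V)$ has a Chow--K\"unneth decomposition, and it is finite-dimensional in the sense of \cite{Kim05}.
\item We have $\CH(\h^j(V)(i))=0$ unless $j\in\{2i-1,2i\}$, and $\CH(\h^{2i-1}(V)(i))=\CH^i(V)_0$. In particular, Murre's conjectures \cite{Mur93} hold for $V$ over $K$.
\end{enumerate}
\end{cor}

\begin{proof}
Both (I) and (L) hold. After a constant field extension, apply Lemma \ref{lemFixed} to $\mc V\times_U\mc V$. It shows that the lowering operator and the K\"unneth projectors of $V$ are algebraic, since those of $\mc V_u$ are. By averaging, they are algebraic over $K$. This proves (i).

On a smooth projective scheme over the affine curve $U$, the product of two classes vanishing on the geometric generic fiber is zero, since it lies in the second step of the Leray filtration. By Theorem \ref{thmTransfer}(i), applied to $V^3$, the homologically trivial endomorphisms of $\h(V)$ form an ideal of square zero. So the K\"unneth projectors lift to orthogonal idempotents.

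Theorem \ref{thmTransfer}(i) also shows that a motive over $K$ with zero cohomology has no nonzero endomorphisms. Applying this to a high exterior or symmetric power of each $\h^j(V)$ completes (ii). Finally, (iii) follows from Theorem \ref{thmTransfer}(i) and the sequence \eqref{eqLeray} for $M=\h^j(V)(i)$.
\end{proof}

\begin{rem}
By a theorem of Milne \cite{Mil99}, the recent proof of the Hodge conjecture for CM abelian varieties in the preprint \cite{OAI26} yields the Tate conjecture for all abelian varieties over finite fields; see the report \cite{Mil26}. Granting this, Proposition \ref{propZeroL} and Lemma \ref{lemFixed} show that the case of analytic rank zero implies the Tate conjecture for all abelian varieties over global fields of characteristic $p$. Nothing else in this paper depends on \cite{OAI26}.
\end{rem}

\end{document}
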